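\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\epsilon}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Critical and light tailed Poissonian potentials]
{Second order asymptotics and confinement for Brownian motion in critical and light tailed Poissonian potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brownian motion; Poissonian potential; Lifshitz tail; confinement; free boundary}
\subjclass[2020]{Primary 60K37; Secondary 82B44, 35R35}

\begin{abstract}
We study the survival of a Brownian motion in a Poissonian potential whose shape function decays like $|x|^{-\alpha}$. The second term of the long time asymptotics is known in the classical regime $\alpha<d+2$. We determine it, with its constant, at the critical exponent $\alpha=d+2$ for $d\ge3$, and in the Donsker--Varadhan regime for $d+2<\alpha\le d+3$ and $d\ge2$. At the critical exponent it has order $t^{(d-1)/(d+2)}(\log t)^{-1/2}$. The results cover the moments, the almost sure asymptotics and the integrated density of states. We also prove that the annealed surviving path is confined in a ball, for every $\alpha>d+2$ when $d\ge 2$ and for $\alpha=d+2$ when $d\ge3$.
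\end{abstract}
\maketitle

\section{Introduction}
This paper is about a Brownian particle killed by randomly placed impurities with a long range. Its survival probability is governed by rare regions with few impurities, and the same regions produce the Lifshitz tail of the associated random Schr\"odinger operator. Background can be found in Sznitman's book~\cite{S98}.

Let $(\{B_s\}_{s\ge0},P_0)$ be the Brownian motion on $\R^d$ generated by $\kappa\Delta$, and let $(\omega=\sum_i\delta_{\omega_i},\P)$ be a Poisson point process of intensity $\nu$. For $\alpha>d$ put
\[
v(x)=|x|^{-\alpha},\qquad \hat v=v\wedge1,\qquad V_\omega(x)=\sum_i\hat v(x-\omega_i).
\]
We are interested in
\[
Z_\omega(t)=E_0\Bigl[\exp\Bigl\{-\int_0^tV_\omega(B_s)\d s\Bigr\}\Bigr]
\]
and in the integrated density of states $N(\lambda)$ of $-\kappa\Delta+V_\omega$. We write $B(r)=B(0,r)$. The volume, the surface area, the principal Dirichlet eigenvalue of $-\Delta$ and the normalized principal eigenfunction of $B(1)$ are $\omega_d$, $\sigma_d$, $\lambda_d$ and $\phi_1$.

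\subsection{Early studies}
For $\alpha\ge d+2$ one has $\log\E[Z_\omega(t)]\sim-a_1t^{d/(d+2)}$. When $\alpha>d+2$ this is the theorem of Donsker and Varadhan~\cite{DV}, and
\begin{equation}\label{DV}
a_1=\min_{r>0}\{\kappa\lambda_dr^{-2}+\nu\omega_dr^d\},\quad\text{attained at }
r_*=\Bigl(\frac{2\kappa\lambda_d}{d\nu\omega_d}\Bigr)^{\frac1{d+2}}.
\end{equation}
When $\alpha=d+2$ it is due to \^Okura~\cite{Oku}, and
\begin{equation}\label{Ok}
a_1=\inf_{\|\phi\|_2=1}F(\phi),\qquad F(\phi)=\kappa\int|\nabla\phi|^2+\nu\int\bigl(1-e^{-v*\phi^2}\bigr).
\end{equation}
For $d<\alpha<d+2$, Pastur~\cite{Pas} found a leading term of order $t^{d/\alpha}$ which does not involve $\kappa$. The leading term of $\log N(\lambda)$ follows by Tauberian arguments~\cite{Nak,Pas}.

In Pastur's regime, Fukushima~\cite{F11} obtained the second terms of the moments, of $Z_\omega(t)$ itself and of $N(\lambda)$. He then proved localization of the annealed path~\cite{F13}. For compactly supported shape functions, the leading almost sure asymptotics is due to Sznitman~\cite{S93}, and confinement to Sznitman~\cite{S91} and Povel~\cite{Pov}; see Bolthausen~\cite{Bol} for the lattice. For such short range traps Lubensky~\cite{Lub} predicted a correction of surface order. In this direction Ding, Fukushima, Sun and Xu~\cite{DFSX} showed that the boundary of the range of the surviving random walk has surface order up to logarithms.

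\subsection{Motivation and results}
For $\alpha<d+2$ the path lives on a much smaller scale than the hole in $\omega$. It therefore feels a harmonic well, and the theory of G\"artner and K\"onig~\cite{GK} applies. For $\alpha\ge d+2$ the two scales coincide. The path touches the wall of the hole, and the random shape of this wall has to be controlled. We know of no published second order result or confinement theorem for $\hat v$ in this range with $d\ge2$.

We treat the \emph{light case} $d\ge2$, $d+2<\alpha\le d+3$, and the \emph{critical case} $d\ge3$, $\alpha=d+2$. In the critical case the radially nonincreasing minimizers of \eqref{Ok} are supported on balls, and $r_*$ denotes the largest radius that occurs (see Lemma~\ref{compact}). We also need the scattering energy of one impurity,
\[
b=\inf\Bigl\{\int\kappa|\nabla w|^2+\hat vw^2:\ 1-w\in C_c^\infty(\R^d)\Bigr\},
\]
which is positive for $d\ge3$. Define
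\[
\theta(t)=\begin{cases}
t^{\frac{d-1}{d+2}}(\log t)^{-\frac12},&\alpha=d+2,\\
t^{\frac{2d+2-\alpha}{d+2}},&d+2<\alpha<d+3,\\
t^{\frac{d-1}{d+2}}\log t,&\alpha=d+3,
\end{cases}
\]
and, in the same three cases,
\[
a_2=\begin{cases}
\displaystyle-2\kappa\sigma_dr_*^{d-1}\Bigl(\frac{2(d+2)}{\omega_db}\Bigr)^{\frac12}\int_0^\infty\Bigl(1-\sqrt{1-e^{-y^2}}\Bigr)\d y,\\[3mm]
\displaystyle\nu r_*^{d-\alpha}\int_{|x|<1}\int_{|y|>1}\frac{\phi_1(x)^2}{|x-y|^\alpha}\d y\d x,\\[4mm]
\displaystyle\frac{\nu^2\sigma_dr_*^{d-1}\pi^{(d-1)/2}}{3\kappa(d+2)\Gamma((d+3)/2)}.
\end{cases}
\]
The first result concerns the moments.

\begin{theorem}\label{annealed}
In the light and critical cases, for every $p>0$, as $t\to\infty$,
\[
\E[Z_\omega(t)^p]=\exp\bigl\{-a_1(pt)^{\frac d{d+2}}-(a_2+o(1))\theta(pt)\bigr\}.
\]
\end{theorem}

For the almost sure asymptotics and the Lifshitz tail, put
\[
l_1=\frac{2a_1}{d+2}\Bigl(\frac{da_1}{d+2}\Bigr)^{\frac d2},\quad
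s_t=\Bigl(\frac{d(d+2)\log t}{2a_1}\Bigr)^{\frac{d+2}d},\quad
t_\lambda=\Bigl(\frac{da_1}{(d+2)\lambda}\Bigr)^{\frac{d+2}2}.
\]

\begin{theorem}\label{quenched}
In the light and critical cases, $\P$-almost surely as $t\to\infty$,
\[
Z_\omega(t)=\exp\Bigl\{-t\Bigl(\frac{l_1}{d\log t}\Bigr)^{\frac2d}-(a_2+o(1))\,t\,\frac{\theta(s_t)}{s_t}\Bigr\}.
\]
\end{theorem}

\begin{theorem}\label{Lifshitz}
In the light and critical cases, as $\lambda\downarrow0$,
\[
N(\lambda)=\exp\bigl\{-l_1\lambda^{-\frac d2}-(a_2+o(1))\theta(t_\lambda)\bigr\}.
\]
\end{theorem}

For $\alpha=d+2$ these two corrections have orders $t(\log t)^{-3/d}(\log\log t)^{-1/2}$ and $\lambda^{-(d-1)/2}|\log\lambda|^{-1/2}$. The last result describes the path. Let $Q_t$ be the probability measure proportional to $\exp\{-\int_0^tV_\omega(B_s)\d s\}\,\P\otimes P_0$.

\begin{theorem}\label{confinement}
Let $d\ge2$ and $\alpha>d+2$, or $d\ge3$ and $\alpha=d+2$. For every $\delta>0$,
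\[
\lim_{t\to\infty}Q_t\bigl(\{B_s\}_{0\le s\le t}\text{ lies in some ball of radius }(r_*+\delta)t^{\frac1{d+2}}\bigr)=1.
\]
\end{theorem}

\begin{remark}
We do not identify the second term for $\alpha>d+3$, where the tail of $\hat v$ contributes only at surface order. We do not treat $d=2$, $\alpha=4$, where $b=0$. Uniqueness of the minimizer of \eqref{Ok} is neither assumed nor proved.
\end{remark}

\subsection{Ideas and heuristics}
Let $R=t^{1/(d+2)}$ and let $\psi^2$ be the occupation density of the path. Then $\psi$ has height and width of order $R$, and the impurities are thinned to the relative density $\rho=e^{-\hat v*\psi^2}$. In the light case $\psi$ vanishes linearly at the wall. The impurities at distance $s$ outside contribute $R^{d-1}s^{d+2-\alpha}\d s$, and integration over $1<s<R$ gives $\theta(t)$.

In the critical case every scale acts on the wall. Let $g$ be the slope of $\psi$ at depth $s$, and evaluate $\rho$ at distance $s$ outside. With $K=\omega_d/2$, the Euler--Lagrange equation reduces to
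\[
\frac{{\rm d}\log g^2}{{\rm d}\log s}\approx\frac{\nu K}\kappa\rho,\qquad
\frac{{\rm d}\log\rho}{{\rm d}\log s}\approx Kg^2,
\]
while the balance of pressures gives $\kappa g^2\approx\nu\rho$. Hence $Kg^2\approx1/\log(R/s)$. On microscopic scales the wall is thus a dilute gas of density of order $1/\log R$. Each of its points costs $b\psi^2$, and the path penetrates to a depth of order $(\log R)^{1/2}$. The gain per unit area is the product of density and depth, which explains the factor $(\log t)^{-1/2}$.

The main work is the upper bound, where the error must be smaller than the area of the wall. We describe $\psi$ by a short code word, in the spirit of the low complexity method of Chatterjee and Dembo~\cite{CD}. The length of the word is bounded by a local functional of $\psi$, so it can be included in the variational problem. A random change of level then replaces the diffuse wall by a sharp one without losing the constant. The resulting functional decreases under rearrangement. What remains is a radial, nonlocal relative of the free boundary problem of Alt and Caffarelli~\cite{AC}.

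\subsection{Outline}
Sections~\ref{S2}--\ref{S4} derive Theorems~\ref{annealed}--\ref{Lifshitz} from two eigenvalue estimates, following the scheme of~\cite{F09,F11}. Section~\ref{S5} reduces the upper estimate to a variational problem, which is solved in Section~\ref{S6}. The lower estimate is proved in Section~\ref{S7} and Theorem~\ref{confinement} in Section~\ref{S8}. Standard tools are listed in the Appendix.

\section{Moment asymptotics}\label{S2}
Let $\lambda_\omega(O)$ be the principal Dirichlet eigenvalue of $-\kappa\Delta+V_\omega$ in $O$. Throughout,
\begin{gather*}
R=t^{\frac1{d+2}},\qquad L=\log R,\qquad\Theta(t)=a_1R^d+a_2\theta(t),\\
\Lambda=(-t^2,t^2)^d,\qquad\lambda_\omega=\lambda_\omega(\Lambda).
\end{gather*}
We write $\theta=\theta(t)$ and $\langle\omega,h\rangle=\sum_ih(\omega_i)$. The time $t$ is large, and $c,C$ are positive constants which may change from line to line.

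\begin{proposition}\label{main}
In the light and critical cases the following hold.
\begin{enumerate}
\item[(i)] $\E[e^{-t\lambda_\omega}]\le\exp\{-\Theta(t)+o(\theta)\}$.
\item[(ii)] For every $\e>0$ there is a continuous function $\mu(t)\asymp R^{-2}$ such that
\[
\P\bigl(\lambda_\omega(B(2r_*R))\le\mu(t)\bigr)\ge\exp\{t\mu(t)-\Theta(t)-\e\theta\}.
\]
\end{enumerate}
\end{proposition}

The proof occupies Sections~\ref{S5}--\ref{S7}. We first draw the consequences.

\begin{proof}[Proof of Theorem~\ref{annealed}]
The path leaves $(-t,t)^d$ before time $t$ with probability at most $Ce^{-ct}$, and the killed heat kernel at time $1$ has bounded $L^2$ norm. Hence
\begin{equation}\label{Zup}
Z_\omega(t)\le Ct^{d/2}\exp\{-t\lambda_\omega((-t,t)^d)\}+Ce^{-ct}.
\end{equation}
Let $\phi$ be the normalized principal eigenfunction in $O\subset\Lambda$. The survival probability from $x$ is at least $e^{-t\lambda_\omega(O)}\phi(x)/\|\phi\|_\infty$, and $\|\phi\|_\infty\le C$ if $\lambda_\omega(O)\le1$. Averaging over $x\in O$ and using stationarity, we get
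\begin{equation}\label{Zlow}
\E[Z_\omega(t)^p]\ge t^{-C}\,\E\bigl[e^{-pt\lambda_\omega(O)};\lambda_\omega(O)\le1\bigr].
\end{equation}
Now apply Proposition~\ref{main} at time $pt$.
\end{proof}

\section{Asymptotics of the integrated density of states}\label{S3}
We use two standard inequalities, recalled in \cite[Sections 3 and 4]{F11}. For $t>1$ and every open cube $O$,
\begin{equation}\label{IDS}
|O|^{-1}\P(\lambda_\omega(O)\le\lambda)\le N(\lambda)\le Ce^{t\lambda}\E[Z_\omega(t-1)].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Lifshitz}]
The function $t\mapsto t\lambda-a_1t^{d/(d+2)}$ has its unique minimum $-l_1\lambda^{-d/2}$ at $t_\lambda$. Taking $t=t_\lambda$ in \eqref{IDS} gives the upper bound.

Given a small $\lambda$, choose $t$ with $\mu(t)=\lambda$. Proposition~\ref{main}(ii), \eqref{IDS} and the upper bound give $t\lambda-a_1t^{d/(d+2)}\le-(l_1+o(1))\lambda^{-d/2}$. By homogeneity $t\sim t_\lambda$. Since $\e$ is arbitrary, Proposition~\ref{main}(ii) now yields
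\begin{equation}\label{pocket}
\P\bigl(\lambda_\omega(B(C\lambda^{-1/2}))\le\lambda\bigr)\ge\exp\{-l_1\lambda^{-d/2}-(a_2+o(1))\theta(t_\lambda)\}.
\end{equation}
The lower bound follows from \eqref{IDS}.
\end{proof}

\section{Almost sure asymptotics}\label{S4}
\begin{proof}[Proof of Theorem~\ref{quenched}]
Put $\lambda^\pm(t)=(l_1/(d\log t))^{2/d}+(a_2\pm\e)\theta(s_t)/s_t$. The derivative of $l_1\lambda^{-d/2}$ is $-t_\lambda$, and $t_{\lambda^\pm(t)}\sim s_t$. Therefore $N(\lambda^\pm(t))$ and the right hand side of \eqref{pocket} at $\lambda^\pm(t)$ both have the form
\[
t^{-d}\exp\{\pm(\e+o(1))\theta(s_t)\},\qquad\text{where }\theta(s_t)\ge(\log t)^{1/3}.
\]
By \eqref{IDS} and the Borel--Cantelli lemma, $\lambda_\omega((-t,t)^d)>\lambda^-(t)$ eventually along $t=e^n$. Between consecutive such times $\lambda^-$ changes by $o(\theta(s_t)/s_t)$. Monotonicity in the domain and \eqref{Zup} give the upper bound.

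For the lower bound, place $ct^d(\log t)^{-9d}$ disjoint cubes of side $(\log t)^3$ in $B(t(\log t)^{-6})$. In each cube take the central ball of radius $C\lambda^+(t)^{-1/2}$, with the potential generated by the points of that cube alone. By \eqref{pocket}, independence and the Borel--Cantelli lemma, for all large integers $t$ one of these balls has principal eigenvalue at most $\lambda^+(t)$.

Almost surely the unit cube at $x$ contains $O(\log(2+|x|))$ points. Since $\alpha-d\ge2$, the omitted points raise the eigenvalue by $O((\log t)^{-5})$. For the same reason $V_\omega=O(\log t)$ on $B(t)$. Thus the killed heat kernel from $0$ at time $t(\log t)^{-6}$ is at least $\exp\{-O(t(\log t)^{-5})\}$ on the chosen ball. For the remaining time we use the eigenfunction bound preceding \eqref{Zlow}. This gives $\log Z_\omega(t)\ge-t\lambda^+(t)-O(t(\log t)^{-5})$, and monotonicity extends it to real $t$.
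\end{proof}

\section{Upper bound in Proposition~\ref{main}}\label{S5}
Fix a small $\e>0$. Constants may depend on $\e$, except in the symbol $O(\e)$. Let $\gamma=1/(100d)$ and choose the following parameters, rounding the four lengths to powers of $2$:
\[
\begin{array}{c|cccccc}
&\ell_0&\ell_1&\ell&m&\rho_-&\rho_+\\\hline
\text{light}&L^{-\gamma}&L^\gamma&L^{2\gamma}&L^{3\gamma}&1/2&1\\
\text{critical}&L^{(1-2\gamma)/d}&L^{1/2-3\gamma}&L^{1/2-2\gamma}&L&L^{-1-\gamma}&L^{-1+\gamma}
\end{array}
\]
Then $\ell_0\ll\ell_1\ll\ell\ll m$ and $\rho_+\ell_0^d\to0$. Closed lattice cubes of side $\ell_0$ are called \emph{cells}, and those of side $\ell_1$ \emph{blocks}. Put $U_\pm=\log(1/\rho_\pm)$ and $v_1(x)=(|x|^2+m^2)^{-\alpha/2}$. For $u\ge0$ and $i\in[0,1]$ let
\[
\rho(u)=e^{-u}\vee\rho_-,\qquad\Pi(u,i)=1-\rho(u)+i\,(\rho(u)\wedge\rho_+).
\]
Since $\Pi(u,1)=1-(e^{-u}-\rho_+)_+$, the function $\Pi(\cdot,i)$ is concave and nondecreasing for every $i$.

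\subsection{Smoothing the eigenfunction}
Let $\psi\ge0$ be the principal eigenfunction in $\Lambda$, extended by zero, with $\int\psi^2=t$. Let $k$ be the probability density proportional to $e^{-|x|/\ell}$. Put $f=k*\psi$ and $\zeta=\psi-f$. Then
\begin{equation}\label{f}
f>0,\qquad|\nabla f|\le f/\ell,\qquad-\kappa\Delta f\le\lambda_\omega f.
\end{equation}
The Fourier transform of $k$ is $(1+\ell^2|\cdot|^2)^{-(d+1)/2}$, so Plancherel's identity gives
\begin{equation}\label{zeta}
\int|\nabla\psi|^2-\int|\nabla f|^2\ge\max\Bigl\{\int|\nabla\zeta|^2,\ c\ell^{-2}\int\zeta^2\Bigr\}.
\end{equation}

\begin{lemma}\label{smooth}
There are numbers $0<b_0\le b_t$ and a deterministic function $\beta:\R^d\to\{b_0,b_t\}$, equal to $b_t$ on a fraction $1-o(1)$ of each cell, such that
\[
t\lambda_\omega\ge\kappa\int|\nabla f|^2+\langle\omega,v_1*f^2\rangle+\sum_{\text{cells }\Box}\beta_\Box\inf_\Box f^2.
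\]
Here $\beta_\Box=\max_{\omega_i\in\Box}\beta(\omega_i)$, with $\beta_\Box=0$ for an empty cell. In the light case $b_t=b_0=cm^{-\alpha}\ell^d$. In the critical case $b_0$ is a constant and $b_t\to b$.
\end{lemma}

\begin{proof}
By symmetry of $k$ and Taylor's formula, $k*v_1-v_1\le C\ell^2(|x|^2+m^2)^{-\alpha/2-1}$. As $\ell\ll m$, it follows that $k*v_1\le(|x|^2+m^2/2)^{-\alpha/2}$. Thus $v_2=\hat v-k*v_1$ converges uniformly to $\hat v$, and
\[
v_2\ge cm^2(|x|^2+m^2)^{-\alpha/2-1}\ge cm^{-\alpha}\ell^dk.
\]
Since $k*\psi^2\ge f^2$, we have $\hat v*\psi^2\ge v_1*f^2+v_2*\psi^2$. The light case follows.

In the critical case, take a convex combination of the two bounds in \eqref{zeta}. It then suffices to show that for $y\in\Box$,
\[
e(y):=\int_\Box(1-L^{-\gamma})\kappa|\nabla\zeta|^2+cL^{-\gamma}\ell^{-2}\zeta^2+v_2(\cdot-y)(f+\zeta)^2\ge\beta(y)\inf_\Box f^2.
\]
Normalize $\inf_\Box f=1$, so that $f=1+o(1)$ on $\Box$ by \eqref{f}. The mean $\bar\zeta$ of $\zeta$ on $\Box$ satisfies $\bar\zeta^2\le CL^{-\gamma}e(y)$. The Sobolev--Poincar\'e inequality gives $\|\zeta-\bar\zeta\|^2_{L^{2d/(d-2)}(\Box)}\le Ce(y)$. Hence the integrals of both $\zeta^2$ and $(f+\zeta)^2$ over $\Box\cap B(y,1)$ are at most $Ce(y)$. This forces $e(y)\ge b_0>0$.

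Now take any sequence with $t\to\infty$, $e(y)$ bounded and ${\rm dist}(y,\partial\Box)\ge\ell_0^{1/2}$. Along a subsequence, $\zeta(y+\cdot)$ converges weakly in $W^{1,2}_{\rm loc}$ to some $\zeta_\infty\in L^{2d/(d-2)}(\R^d)$. Lower semicontinuity gives
\[
\liminf e(y)\ge\int\kappa|\nabla\zeta_\infty|^2+\hat v(1+\zeta_\infty)^2\ge b.
\]
So we may set $\beta(y)=b_t=b-o(1)$ for such $y$.
\end{proof}

For $L^2/2\le s\le R$, let $\cE_s$ be the union of the lattice cubes of side $s$ which meet $\Lambda$ and contain no point of $\omega$. Then
\begin{equation}\label{empty}
\E\bigl[e^{\nu(1-1/s)|\cE_s|}\bigr]\le\bigl(1+e^{-\nu s^{d-1}}\bigr)^{|\Lambda|}\le2,\qquad V_\omega\ge cs^{-\alpha}\ \text{ on }\Lambda\setminus\cE_s.
\end{equation}
Take $s=L^2$, rounded to a power of $2$, and let
\[
\mathcal A=\{\lambda_\omega\le C_0R^{-2},\ |\cE_s|\le C_0R^d\}.
\]
For large $C_0$ we have $\E[e^{-t\lambda_\omega};\mathcal A^c]\le3e^{-2a_1R^d}$, so we work on $\mathcal A$. Put
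\[
a=\e b_0^{-1/2},\quad A=L^\gamma b_0^{-1/2},\quad\Omega=\{f>a\},\quad u=v_1*(f^21_\Omega).
\]
Note that $c\le a\ll A\le\sqrt L$ and $\{f\ge a/4\}\subset2\Lambda$. By \eqref{zeta} and \eqref{empty}, the integral of $f^2$ off $\cE_s$ is at most $L^CR^d$. Consequently
\begin{equation}\label{mass}
t-L^CR^d\le\int_\Omega f^2\le t,\qquad\int_\Omega f\le CR^{d+1},\qquad|\Omega|\le L^CR^d.
\end{equation}

\subsection{Coarse graining}
\begin{proposition}\label{coarse}
There are a random variable $\Xi$ with $\E[e^\Xi]\le1$ and a deterministic, nondecreasing, left continuous function $W:[0,\infty)\to[0,1]$ such that on $\mathcal A$,
\[
t\lambda_\omega+\Xi\ge\widetilde G(f)-o(\theta),\qquad\widetilde G(f):=\kappa\int|\nabla f|^2+\nu\int\Pi(u,W(f)).
\]
We have $W=0$ on $[0,a]$, $W\ge c$ on $(a,\infty)$, $W=1$ on $(R^{19/20},\infty)$, and $1-W(y)\le L^Cy^{-5/4}$. The number $\bar c=\int_0^\infty(1-\sqrt W)$ is $O(\sqrt L)$ in the light case. In the critical case
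\begin{equation}\label{cbar}
\bar c=\int_0^\infty\bigl(1-\sqrt{1-e^{-by^2}}\bigr)\d y+O(\e)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the code word.} Consider the components of $\{f>a/2\}$ which meet $\Omega$, and let $D$ be the union of the blocks meeting them. Then $\Omega\subset D$, and $f\ge a/4$ on $D$. Call a block of $D$ \emph{marked} if $\inf f<A$ on it, and let $n$ be the number of marked blocks. Every point of $\partial D$ lies in a marked block.

Put $U=2d\log t$. Call a cube $Q$ \emph{active} if its concentric triple $3Q$ meets $D$ and $\inf_Qu<U$. Start from the smallest centered cube $Q_0\supset3\Lambda$ whose side is a power of $2$. Repeatedly split every active cube of side larger than $m$ into $2^d$ equal cubes. The final cubes are the \emph{leaves}, and a leaf is \emph{deep} if $u\ge U$ on it.

A leaf $Q$ of side $s$ which is not deep has $s=m$ or $3Q\cap\Omega=\emptyset$. In either case $v_1(x-y)$ varies by a bounded factor over $x\in Q$, for each $y\in\Omega$. Since $|\nabla^jv_1|\le C_j(|x|+m)^{-j}v_1$, we get $|\nabla^ju|\le C_jUs^{-j}$ on $Q$ for all $j\ge0$. Choose $\tilde u$ with $|\tilde u-u|\le s^{-d}$ from a fixed minimal net of this class of functions, and set
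\[
\hat u=(\tilde u-s^{-d})_+\wedge U_-\quad\text{on }Q.
\]
Set $\hat u=U$ on deep leaves and $\hat u=0$ off $Q_0$. Then $\hat u\le u$. Moreover $\hat u$ oscillates by at most $1$ in each cell, because $|\nabla(u\wedge U_-)|\le CU_-/m$.

On each block of $D$ outside the deep leaves, let $z$ be $A\wedge\inf f$, rounded down to a multiple of $A/\lceil L\rceil$. Put $z=0$ elsewhere. On these blocks $z=(1-o(1))(f\wedge A)$, and they all lie in active leaves of side $m$. The code word $\cc$ consists of the splitting tree, the types of the leaves, the functions $\tilde u$ and the function $z$.

\emph{Step 2: its length.} Each of the components defining $D$ has diameter at least $3c_1R$ for a small constant $c_1$. Otherwise \eqref{f} and the maximum principle would give $\sup f\le a/2+\frac14\sup f$ on it, whereas $\sup f>a$.

Write $\tilde s=s\wedge c_1R$. By (A2) with $j$ large, $\tilde u$ can be specified with $C\tilde s^{\gamma/2}$ bits. In an active leaf, an unmarked block has $z\in\{0,A\}$, and adjacent unmarked blocks have the same value. So $z$ is determined there by one bit, the positions of the marked blocks, and the values on these blocks and their neighbors. Let $N_s$ be the number of active cubes of side $s$. Then $\cc$ has a prefix-free description of length
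\begin{equation}\label{length}
|\cc|\le C\sum_s\tilde s^{\gamma/2}N_s+Cn\log L.
\end{equation}
The right hand side also bounds the number of leaves.

To estimate $N_s$, let $Q$ be active of side $s$. Take $x_0\in3Q\cap D$ and put $O=B(x_0,\tilde s)$. Each sphere about $x_0$ in $O$ meets $D$. Since $d\ge2$, it is connected, so it either lies in $D$ or meets a marked block. One alternative holds for half of the radii. Hence either $O$ meets at least $c\tilde s/\ell_1$ marked blocks, or $|O\cap D|\ge c\tilde s^d$.

We also have $\int_{O\cap\Omega}f^2\le CL\tilde s^\alpha$. This follows from $\inf_Qu<U$ if $\tilde s=s$, and from $\int f^2\le R^{d+2}$ otherwise. So in the second alternative $f\le C\sqrt L\,\tilde s^{(\alpha-d)/2}$ on half of $O\cap D$. The balls $O\subset5Q$ have bounded overlap, and therefore
\[
N_s\le Cn\ell_1/\tilde s+C\tilde s^{-d}\bigl|D\cap\{f\le C\sqrt L\,\tilde s^{(\alpha-d)/2}\}\bigr|.
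\]
Sum this over the $O(L)$ dyadic values $s\ge m$, and use $n\ell_1^d\le|D\cap\{f\le2A\}|$. We find that the right hand side of \eqref{length} is at most $C\int_D\varpi(f)$, where
\[
\varpi(y)=\bigl(m\vee(y/\sqrt L)^{\frac2{\alpha-d}}\bigr)^{\gamma-d}+m^\gamma\ell_1^{-d}1_{\{y\le2A\}}.
\]
Our parameters give $\sup\varpi=o(\rho_-)$ and, since $\alpha-d\le3$, $\varpi(y)\le L^Cy^{-13/10}$. Furthermore
\begin{equation}\label{varpi}
\frac1{\rho_-}\int_0^\infty\varpi\le\frac C{\rho_-}\bigl(\sqrt L\,m^{\frac{\alpha-d}2+\gamma-d}+Am^\gamma\ell_1^{-d}\bigr).
\end{equation}
This is $O(\sqrt L)$ in the light case. It is $o(1)$ in the critical case because $d\ge3$.

\emph{Step 3: the cost of a fixed word.} Fix a word $\cc$ arising from some configuration in $\mathcal A$, and define for all $\omega$
\[
\Psi_\cc=\exp\Bigl\{-\langle\omega,\hat u\rangle-\sum_\Box\beta_\Box z_\Box^2\Bigr\}.
\]
By (A1), the first term contributes the factor $\exp\{-\nu\int(1-e^{-\hat u})\}$ to $\E[\Psi_\cc]$ and changes the intensity to $\nu e^{-\hat u}$. Lowering the intensity to $\nu(e^{-\hat u}\wedge\rho_+)$ can only increase the expectation of the remaining factor.

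The cells are independent, with mean occupation numbers
\[
n_\Box=\nu\int_\Box(e^{-\hat u}\wedge\rho_+)=o(1).
\]
A randomly chosen point of an occupied cell has $\beta=b_t$ with probability $1-o(1)$. Also $e^{-x}+(1-e^{-x})q\le\exp\{-x(1-e^xq)\}$ for $x,q\ge0$. Hence a cell contributes at most $e^{-n_\Box W_1(z_\Box)}$, where
\[
W_1(y)=1-e^{-b_ty^2}-\eta_te^{-b_0y^2}
\]
for a deterministic $\eta_t\to0$. It follows that $\E[\Psi_\cc]\le e^{-I_\cc}$ with
\[
I_\cc=\nu\int\bigl[1-e^{-\hat u}+(e^{-\hat u}\wedge\rho_+)W_1(z)1_{\{z>0\}}\bigr].
\]
Define $e^\Xi=\sum_\cc2^{-|\cc|}e^{I_\cc}\Psi_\cc$. By (A3), $\E[e^\Xi]\le1$. For the word $\cc$ of $\omega$ itself, Lemma~\ref{smooth} gives
\begin{equation}\label{word}
t\lambda_\omega+\Xi\ge\kappa\int|\nabla f|^2+I_\cc-|\cc|.
\end{equation}

\emph{Step 4: absorbing the length.} Put $W_0(y)=1-e^{-(1-\eta_t)b_ty^2}-\eta_te^{-b_0y^2/2}$. If $\eta_t\to0$ slowly enough, then $W_1(z)\ge W_0(f)-2e^{-L^{2\gamma}/2}$ on $\{z>0\}$.

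Compare $I_\cc$ with $\nu\int\Pi(u,W_0(f)1_D)$. On a leaf which is not deep, $|e^{-\hat u}-\rho(u)|\le2s^{-d}$, and the loss is at most $C$. The loss on all deep leaves together is at most $\nu e^{-U}|Q_0|\le C$. Off $Q_0$ it is at most $\nu\int_{Q_0^c}u\le C$. By Step 2 and $\rho(u)\wedge\rho_+\ge\rho_-$, we obtain
\[
I_\cc-|\cc|\ge\nu\int\Pi(u,W_2(f)1_D),\qquad W_2=W_0-C\varpi/\rho_-.
\]
The function $W_2$ is nondecreasing, and $W_2\ge c$ on $[a/4,\infty)$. Let $W$ equal $0$ on $[0,a]$, $W_2$ on $(a,R^{19/20}]$, and $1$ beyond. The last change costs at most $L^CR^{-\frac{13}{10}\cdot\frac{19}{20}}\,tR^{-\frac{19}{10}}=o(\theta)$. The assertions on $\bar c$ follow from \eqref{varpi}.
\end{proof}

\subsection{From a diffuse wall to a sharp wall}
In the light case let $T(y)=y$. In the critical case put $y_1=e^{\sqrt L}$ and $c'=\bar c-1/L$. Choose a smooth $T$ with $1\le T'\le1+C/y_1$ such that
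\[
T(y)=y\quad(y\le y_1),\qquad T(y)=y+c'\quad(y\ge2y_1).
\]
For compactly supported $\phi\ge0$ in $W^{1,2}(\R^d)$ define
\[
M(\phi)=\int T(\phi)^2,\qquad G(\phi)=\kappa\int|\nabla\phi|^2+\nu\int\Pi\bigl(v_1*T(\phi)^2,1_{\{\phi>0\}}\bigr).
\]
The following bound is proved in the next section.

\begin{proposition}\label{var}
If $\phi=\phi_t$ satisfies $M(\phi)\sim t$, then
\[
G(\phi)\ge a_1M(\phi)^{\frac d{d+2}}+(a_2-O(\e)-o(1))\theta.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{main}(i)]
Let $\xi\in[a,R^{19/20}]$ be an auxiliary random variable such that $\xi<y$ has probability $W(y)$. Write $\mathsf E$ for its expectation, and set
\[
\phi_\xi(x)=\int_\xi^{f(x)\vee\xi}W(y)^{-1/2}\d y.
\]
Then $\{\phi_\xi>0\}=\{f>\xi\}\subset\Omega$ and $\mathsf E|\nabla\phi_\xi|^2\le|\nabla f|^2$. Also $\mathsf E\phi_\xi=\int_0^f\sqrt W\in[f-\bar c,f]$. Expanding the square gives $f^2-\mathsf E\phi_\xi^2=2\int_0^f\delta$, where $\delta(y)=y$ for $y\le a$, and otherwise
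\[
\delta(y)=\int_0^y\bigl(1-\sqrt{W(y')/W(y)}\bigr)\d y'.
\]
We have $0\le\delta\le\bar c$ and $\delta(y)\ge\bar c-L^Cy^{-1/4}$. Thus
\begin{equation}\label{square}
(2\bar cf-L^Cf^{3/4})_+\le f^2-\mathsf E\phi_\xi^2\le2\bar cf.
\end{equation}
Finally $f-\xi\le\phi_\xi\le f+C\bar c$. We claim that
\begin{equation}\label{shift}
\mathsf E\,T(\phi_\xi)^2\le f^21_\Omega,\qquad\mathsf E\,M(\phi_\xi)\ge t-o(R^2\theta).
\end{equation}
In the light case this follows from \eqref{square} and \eqref{mass}, because $\sqrt LR^{d-1}=o(\theta)$. In the critical case, $T(\phi_\xi)=\phi_\xi$ where $f\le y_1/2$. Where $f>y_1/2$, \eqref{square} gives $\mathsf ET(\phi_\xi)^2\le\mathsf E\phi_\xi^2+2c'f+c'^2\le f^2$. In the other direction, $T(y)^2\ge y^2+2c'(y-2y_1)$ gives $\mathsf ET(\phi_\xi)^2\ge f^2-2f/L-Cy_1$ on $\Omega$. Together with \eqref{mass} this proves \eqref{shift}.

Let $u_\xi=v_1*T(\phi_\xi)^2$. At each point, $1_{\{f>\xi\}}$ is nonincreasing in $\xi$ and $\rho(u_\xi)\wedge\rho_+$ is nondecreasing. So they are negatively correlated. With Jensen's inequality and \eqref{shift}, this gives
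\[
\mathsf E\,\Pi(u_\xi,1_{\{f>\xi\}})\le\mathsf E\,\Pi(u_\xi,W(f))\le\Pi(u,W(f)).
\]
Therefore
\begin{equation}\label{average}
\widetilde G(f)\ge\mathsf E\,G(\phi_\xi).
\end{equation}
By \eqref{mass}, $|M(\phi_\xi)/t-1|\le C(\xi+L^C)/R\le CR^{-1/20}$. Since $\mathsf E\xi\le2\bar c$, the mean square of this quantity is at most $L^CR^{-21/20}$. Taylor's formula and \eqref{shift} now yield
\begin{equation}\label{average2}
\mathsf E\bigl[M(\phi_\xi)^{\frac d{d+2}}\bigr]\ge R^d-o(\theta).
\end{equation}
By Propositions~\ref{coarse} and~\ref{var}, we conclude that $t\lambda_\omega+\Xi\ge\Theta(t)-(O(\e)+o(1))\theta$ uniformly on $\mathcal A$. Since $\E[e^\Xi]\le1$ and $\e$ is arbitrary, the proof is complete.
\end{proof}

\section{Analysis of the variational problem}\label{S6}
Let $\phi^*$ be the symmetric decreasing rearrangement of $\phi$.

\begin{lemma}\label{rearr}
$G(\phi)-G(\phi^*)\ge\kappa\int(|\nabla\phi|^2-|\nabla\phi^*|^2)\ge0$, and likewise for $F$.
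\end{lemma}

\begin{proof}
For $i\in\{0,1\}$, a direct computation gives
\[
\Pi(u,i)=\rho_-i+\int_0^\infty\min\{u+(\tau\wedge U_--\tau\wedge U_+)i,\ \tau\wedge U_-\}e^{-\tau}\d\tau.
\]
Let $h=v_1*T(\phi)^2+q1_{\{\phi>0\}}$ with $q\ge0$, and let $\tau>0$. Replacing $\phi$ by $\phi^*$ preserves $\int h$. By (A4) it does not decrease $\int(h-\tau)_+=\sup_{|O|<\infty}\int_O(h-\tau)$. So it does not increase $\int h\wedge\tau$, which proves the claim for $G$. For $F$ use $1-e^{-u}=\int_0^\infty(u\wedge\tau)e^{-\tau}\d\tau$ and approximate $v$ by $v\wedge j$.
\end{proof}

From now on $\phi$ is radially nonincreasing and its support has radius $r$. We regard it as a function of the depth $s=r-|x|$.

\subsection{Proof of Proposition~\ref{var} in the case $\alpha>d+2$}
Write $M=M(\phi)$. Here $\Pi=1$ on $B(r)$, and $\kappa\lambda_dMr^{-2}+\nu\omega_dr^d\ge a_1M^{d/(d+2)}$. So it suffices to show that $B(r)^c$ contributes at least $(a_2-o(1))\theta$ to $G(\phi)$. We may assume $G(\phi)\le a_1M^{d/(d+2)}+a_2\theta$. Then $r\sim r_*R$ and $\int|\nabla\phi|^2\le\lambda_dMr^{-2}+C\theta$.

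Let $\Phi$ be the principal Dirichlet eigenfunction of $-\Delta$ in $B(r)$ with $\int\Phi^2=M$. By the spectral gap, $\phi=(1+o(1))\Phi+\phi^\perp$ with $\int|\nabla\phi^\perp|^2\le C\theta$. Put $s_1=L\theta R^{1-d}$, so that $m\ll s_1\ll R$, and fix $\delta>0$. The function $\phi^\perp$ is radial and vanishes at $s=0$. Hence for $s_1\le s\le(1-\delta)r$,
\[
|\phi^\perp(s)|\le C_\delta(s\theta R^{1-d})^{1/2}\le C_\delta s/\sqrt L=o(\Phi(s)).
\]
Let $u'=v*(\Phi^21_{\{s_1\le s\le(1-\delta)r\}})$. Off $B(r)$ we have $v_1*\phi^2\ge(1-o(1))u'$ and $u'\le Cs_1^{d+2-\alpha}=o(1)$. So the contribution of $B(r)^c$ is at least $(\nu-o(1))\int_{B(r)^c}u'$. As $\delta$ is arbitrary, it remains to check that
\begin{equation}\label{tail}
\nu\int_{|x|<r-s_1}\Phi(x)^2\int_{|y|>r}v(x-y)\d y\d x\sim a_2\theta.
\end{equation}
For $\alpha<d+3$ this follows by scaling. For $\alpha=d+3$ use
\[
K_\alpha:=\int_{\R^{d-1}}(1+|y|^2)^{-\alpha/2}\d y=\pi^{\frac{d-1}2}\frac{\Gamma((\alpha-d+1)/2)}{\Gamma(\alpha/2)}.
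\]
When $s\ll R$, the inner integral in \eqref{tail} is asymptotic to $K_{d+3}/(3s^3)$. Also $\Phi(s)^2\sim(\nu/\kappa)s^2$, by $\sigma_d\phi_1'(1)^2=2\lambda_d$ and \eqref{DV}. Integration in $s$ gives $\nu^2\sigma_dr^{d-1}K_{d+3}L/(3\kappa)\sim a_2\theta$. The same computation shows that \eqref{tail} holds with $s_1$ replaced by $1$. \qed

\subsection{Proof of Proposition~\ref{var} in the case $\alpha=d+2$}
Put $K=K_{d+2}=\omega_d/2$. The scaling $\phi\mapsto R\phi(\cdot/R)$ multiplies $F$ by $R^d$. Hence for all $\phi$,
\begin{equation}\label{scale}
F(\phi)\ge a_1\|\phi\|_2^{2d/(d+2)}.
\end{equation}

\begin{lemma}\label{compact}
Let $\phi_j$ be radially nonincreasing with $\|\phi_j\|_2\to1$ and $F(\phi_j)\to a_1$. Then the radii $r_j$ of their supports are bounded. Each limit point of $r_j$ is the radius of the support of a radially nonincreasing minimizer of \eqref{Ok}. In particular $r_*$ is finite and attained, and $\limsup r_j\le r_*$.
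\end{lemma}

\begin{proof}
Since $v$ is not locally integrable, $v*\phi_j^2=\infty$ in $B(r_j)$. So $r_j$ is bounded. Along a subsequence, $r_j\to r$ and $\phi_j\to\phi$ in $L^2$. By lower semicontinuity,
\[
\kappa\int|\nabla\phi|^2+\nu|B(r)|+\nu\int_{B(r)^c}(1-e^{-v*\phi^2})\le a_1.
\]
The left hand side is at least $F(\phi)$, and strictly larger if the support of $\phi$ has radius less than $r$.
\end{proof}

We analyze two problems together.
\begin{enumerate}
\item[(G)] $\phi$ is a radially nonincreasing minimizer of $G$ with a prescribed value $M(\phi)\sim t$, and $G(\phi)\le CR^d$.
\item[(F)] $\phi$ is a radially nonincreasing minimizer of \eqref{Ok}. We use the notation of (G), with $R=1$, $m=0$, $\rho_-=0$, $\rho_+=1$ and $T(y)=y$.
\end{enumerate}
Minimizers of $G$ exist by Lemma~\ref{rearr} and lower semicontinuity, since $\Pi(u,1)\ge\rho_-$ bounds the supports. Let $g=\phi'(s)\ge0$ and $u=v_1*T(\phi)^2$. The function $u$ is radially nonincreasing. Let $\rho_s$ be the value of $\rho(u)$ at $|x|=r+s$.

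\begin{proposition}\label{flow}
In {\rm(F)}, as $s\downarrow0$,
\[
\kappa g(s)^2\sim\nu\rho_s\sim\frac\kappa{K\log(1/s)}.
\]
In {\rm(G)}, we have $r\asymp R$ and $g\le C$ on $[0,cR]$. Moreover, uniformly in $0\le s\le e^{2\sqrt L}$,
\[
\kappa g(s)^2\sim\nu\rho_s\sim\frac\kappa{KL}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the equation.} Let $\hat\rho$ be the right derivative of $\Pi(\cdot,1_{B(r)})$ at $u$. It equals $e^{-u}1_{\{u<U_+\}}$ in $B(r)$ and $e^{-u}1_{\{u<U_-\}}$ outside. Put $V=\nu v_1*\hat\rho$.

A concave function lies below its tangents. Hence $\phi$ also minimizes $\int\kappa|\nabla\phi|^2+VT(\phi)^2$ in $W^{1,2}_0(B(r))$ with $M$ fixed. For the same reason $\int VT(\phi)^2\le\nu\int\Pi\le CR^d$. Therefore
\begin{equation}\label{EL}
g'=\frac{d-1}{r-s}\,g+\frac{V-\lambda}\kappa(TT')(\phi),\qquad0<\lambda\le CR^{-2},
\end{equation}
where the bound on the multiplier follows by testing with $\phi$. Poincar\'e's inequality gives $r\ge cR$.

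Let $s_R=c_2R\le r/4$, with $c_2$ small. Since $g'\ge-CR^{-2}\phi$, we have
\begin{equation}\label{mono}
\sup_{[0,s]}g\le2g(s)\quad\text{and}\quad\phi(s)\le2sg(s)\qquad(s\le2s_R).
\end{equation}
The bound on the Dirichlet integral over $s_R\le s\le2s_R$ then gives $g\le C$ on $[0,s_R]$.

\emph{Step 2: the boundary condition in {\rm(G)}.} Deform $\phi$ by a smooth radial flow which changes $r$ by $h$, and restore $M$ by a constant factor. Then $u$ changes uniformly by $O(h)$. By the tangent bound and Hadamard's variation formula, $G$ increases by at most
\[
\bigl(\nu(\rho_0\wedge\rho_+)-\kappa g(0)^2\bigr)\sigma_dr^{d-1}h+o(h).
\]
Both signs of $h$ are allowed, so $\kappa g(0)^2=\nu(\rho_0\wedge\rho_+)$.

By \eqref{mono}, on $\partial B(r)$ we have $u\ge c\int_m^{s_R}\phi(s)^2s^{-3}\d s\ge cg(0)^2L$. If $\rho_0\ge\rho_+$, this gives $u\ge cL^\gamma$ and hence $\rho_0=\rho_-$, a contradiction. Therefore
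\begin{equation}\label{FB}
\kappa g(0)^2=\nu\rho_0<\nu\rho_+.
\end{equation}
It follows that $\hat\rho=0$ and $\Pi=1$ in $B(r)$. In particular $r\le CR$.

\emph{Step 3: the boundary condition in {\rm(F)}.} The limits $g(0+)$ and $\rho_{0+}$ exist, by $g'\ge-C\phi$ and by monotonicity. We show that both vanish.

Suppose $g(0+)>0$. Then $u=\infty$ on $\partial B(r)$, so $\rho_{0+}=0$. Replace $\phi$ on $-h\le s\le h$ by the affine function running from $0$ to $\phi(h)$. The Dirichlet integral decreases by at least $ch$, and $\int\phi^2$ changes by $O(h^3)$. The second term of $F$ increases by at most $C\int_0^\infty\rho_y\min\{1,(h/y)^3\}\d y=o(h)$. This contradicts \eqref{scale}, so $g(0+)=0$.

Suppose $\rho_{0+}>0$. Multiply $\phi$ by a linear cutoff equal to $0$ for $s\le h$ and to $1$ for $s\ge2h$. Both $\int|\nabla\phi|^2$ and $\int\phi^2$ change by $o(h)$. On $0\le s\le h/2$, the new $u$ is at most $2^\alpha$ times the old boundary value, which is finite. So $F$ decreases by at least $ch$, again contradicting \eqref{scale}.

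\emph{Step 4: the flow across scales.} For $\tau=\log s\le\tau_R:=\log s_R$ put
\[
X(\tau)=Kg(s)^2e^{C_1s/R},\qquad Y(\tau)=\frac{\nu K}\kappa\rho_s,\qquad S=X+Y.
\]
Let $\tau_0=\log\inf\{s\ge m:\rho_s>\rho_-\}$, which is $-\infty$ in (F). Since $u\le C$ at distance $s_R$ from $B(r)$, we have $\tau_0<\tau_R$ and $S(\tau_R)\asymp1$. For $C_1$ large, \eqref{EL} and differentiation of $u$ give
\begin{align}
(\log X)'&=\frac{2\nu}\kappa\,\frac{(TT')(\phi(s))}{sg(s)}\,s^2\int_0^\infty\hat\rho(r+y)\,\mathcal K(s,y)\d y+e_1,\label{X}\\
(\log Y)'&=s\int_0^{s_R}T(\phi(y))^2\,\mathcal K_1(s,y)\d y+e_2\qquad\text{if }\rho_s>\rho_-,\label{Y}
\end{align}
with $0\le e_1,e_2\le Cs/R$. Here, for a unit vector $\mathbf e$,
\begin{align*}
\mathcal K(s,y)&=\int_{|x|=r+y}v_1((r-s)\mathbf e-x),\\
\mathcal K_1(s,y)&=-\partial_s\int_{|x|=r-y}v_1((r+s)\mathbf e-x)
\end{align*}
are surface integrals. Comparison with the tangent plane shows that
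\[
0\le\mathcal K\le C(s+y+m)^{-3},\qquad0\le\mathcal K_1\le C(s+y+m)^{-4},
\]
with matching lower bounds for $m\le s+y\le3s_R$. It also shows that $\mathcal K\sim K(s+y)^{-3}$ and $\mathcal K_1\sim3K(s+y)^{-4}$ when $m\ll s+y\ll R$.

In particular $X$ and $Y$ are nondecreasing and $(\log X)'\le C$. The last bound implies $\phi(y)\ge csg(s)$ for $s/2\le y\le s$. Extend $S$ by a constant beyond $\tau_R$, and put $\bar S(\tau)=\int_0^\infty S(\tau+h)e^{-h}\d h$. The kernel bounds and \eqref{mono} give
\begin{align}
(\log XY)'&\le Ce^{-(\tau_0-\tau)_+}\bar S(\tau\vee\tau_0)&&(\tau\le\tau_R),\label{up}\\
(\log XY)'&\ge cS&&(\tau_0<\tau\le\tau_R).\label{low}
\end{align}
For $\tau<\tau_0$ in \eqref{up}, note that either $e^{\tau_0}=m$, or $\hat\rho=0$ and $Y$ is constant up to distance $e^{\tau_0}$.

We shall use the following observation twice. Suppose that $\tau-\tau_0\to\infty$, that $\tau_R-\tau\to\infty$, and that $X(\tau+h)/X(\tau)$ and $Y(\tau+h)/Y(\tau)$ tend to $1$ for every fixed $h$. Then $\phi(s)\sim sg(s)$. Substitute $y=se^h$ in \eqref{X} and \eqref{Y}, and use
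\[
\int_0^\infty\frac{2s^2}{(s+y)^3}\d y=\int_0^\infty\frac{3sy^2}{(s+y)^4}\d y=1.
\]
The range $|h|\le J$ contributes $(1+O(e^{-J})+o(1))Y(\tau)$ and $(1+O(e^{-J})+o(1))X(\tau)$, respectively. The remaining parts are at most $C\int_{|h|>J}e^{-|h|}Y(\tau+h)\d h$ and the same expression with $X$, up to $O(s/R)$.

\emph{Step 5: conclusion in {\rm(F)}.} By Step 3, $\bar S\to0$ as $\tau\to-\infty$. So both logarithmic derivatives tend to $0$ by \eqref{up}. The observation gives $(\log X)'\sim Y$ and $(\log Y)'\sim X$. Thus $X'\sim Y'$, and integration from $-\infty$ gives $X\sim Y$. Then $(1/X)'\to-1$, so $X\sim Y\sim1/|\tau|$.

\emph{Step 6: conclusion in {\rm(G)}.} By \eqref{FB}, $X(-\infty)=Y(-\infty)\to0$ as $t\to\infty$. By \eqref{up}, also $S(\tau_0)\to0$. Fix a small $\eta>0$ and let $S(\tau_\eta)=\eta$. On $[\tau_0,\tau_\eta]$, \eqref{up} gives $(\log S)'\le C\eta+Ce^{\tau-\tau_\eta}$, and we choose $\eta$ so that $C\eta\le1/2$. Beyond $\tau_\eta$ we have $S\asymp1$. Hence
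\begin{equation}\label{growth}
S(\tau+h)\le CS(\tau)e^{h/2}\qquad(\tau\ge\tau_0,\ h\ge0).
\end{equation}
On $[\tau_0,\tau_R]$ it follows that $\bar S\le CS$ and $s/R\le CS^2$. By \eqref{up}, for every fixed $J$,
\begin{equation}\label{start}
X\sim Y\sim Y(-\infty)\quad\text{uniformly on }(-\infty,\tau_0+J].
\end{equation}
Moreover the observation applies whenever $t\to\infty$, $\tau-\tau_0\to\infty$ and $S(\tau)\to0$, and \eqref{growth} controls the range $|h|>J$. So for each small $\delta>0$ there are $J$ and $\eta'>0$ such that, for large $t$,
\[
|(\log X)'-Y|+|(\log Y)'-X|\le\delta S\quad\text{on }[\tau_0+J,\tau_{\eta'}].
\]
On this interval $q=\log(X/Y)$ satisfies $|q'+S\tanh(q/2)|\le\delta S$. By \eqref{start}, $|q|\le3\delta$ throughout, and hence $(1/X)'=-1+O(\delta)$. At $\tau_{\eta'}$ we have $XY\ge c\eta'^2$. Since $XY\le C$, \eqref{low} gives $\tau_R-\tau_{\eta'}\le C_\delta$. We obtain
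\[
1/X(\tau)=(1+O(\delta))(\tau_R-\tau)+O_\delta(1)\quad\text{on }[\tau_0+J,\tau_{\eta'}].
\]
By \eqref{start}, $\rho_0\ge c/L>\rho_-$, so $\tau_0=\log m$. As $\tau_R=L+O(1)$ and $\delta$ is arbitrary, the assertion follows.
\end{proof}

We can now prove Proposition~\ref{var}. It suffices to consider a minimizer $\phi$ as in (G) with $G(\phi)\le a_1M(\phi)^{d/(d+2)}$. Proposition~\ref{flow} shows that $\Pi=1$ in $B(r)$ and $\Pi=1-e^{-u}$ outside. Therefore
\[
F(T(\phi))-G(\phi)\le\kappa\int(T'(\phi)^2-1)|\nabla\phi|^2+\nu\int_{B(r)^c}e^{-u}\,(v-v_1)*T(\phi)^2.
\]
The first integrand lives where $y_1\le\phi\le2y_1$, and there $s\le e^{2\sqrt L}$. Since $\int(T'^2-1)=2c'+o(1)$, the first term is
\[
(2\kappa c'+o(1))\sigma_dr^{d-1}(KL)^{-1/2}.
\]
For the second term use $v-v_1\le Cv\min\{1,m^2/|x|^2\}$. Depths beyond $s_R$ contribute $O(m^2R^{d-2})$. The rest is at most
\[
CR^{d-1}\int_0^{s_R}\!\!\int_0^\infty\frac{\phi(s)^2\rho_y}{(s+y)^3}\min\Bigl\{1,\frac{m^2}{(s+y)^2}\Bigr\}\d y\d s\le CR^{d-1}\Bigl(\frac m{L^2}+\frac{m^2}{L^4}\Bigr).
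\]
Here we used $\phi(s)^2\rho_y\le Cs^2L^{-2}$ for $s+y\le L^4$, and $\phi(s)^2\rho_y\le Cs^2$ otherwise. So the second term is $o(\theta)$.

By \eqref{scale}, the rescaled functions $T(\phi)$ form a minimizing family for $F$. Lemma~\ref{compact} gives $r\le(r_*+o(1))R$. Using \eqref{scale} once more, we get
\[
G(\phi)\ge a_1M(\phi)^{\frac d{d+2}}-(2\kappa c'+o(1))\sigma_d(r_*R)^{d-1}(KL)^{-1/2}.
\]
In view of \eqref{cbar} and $L=(\log t)/(d+2)$, this is the claim. \qed

\section{Lower bound in Proposition~\ref{main}}\label{S7}
Suppose we have deterministic functions $f$, $h\ge0$ and $0\le\tilde\rho\le1$ such that
\[
\int(1-\tilde\rho)+\int\tilde\rho\,(h^2+\log^2\tilde\rho)\le CR^d.
\]
Suppose also that every configuration carried by $\{\tilde\rho>0\}$ satisfies
\begin{equation}\label{trial}
(t-R^{d-1}L)\,\lambda_\omega(B(2r_*R))\le\kappa\int|\nabla f|^2+\langle\omega,h\rangle.
\end{equation}
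Under the Poisson law with intensity $\nu\tilde\rho$, Chebyshev's inequality shows that $\langle\omega,h\rangle$ and $\langle\omega,\log\tilde\rho\rangle$ are both within $CR^{d/2}=o(\theta)$ of their means with probability at least $1/2$. Put
\[
\mu(t)=\frac{\kappa\int|\nabla f|^2+\nu\int\tilde\rho h+CR^{d/2}}{t-R^{d-1}L}.
\]
The change of measure (A1) gives
\[
\log\P\bigl(\lambda_\omega(B(2r_*R))\le\mu(t)\bigr)\ge t\mu(t)-\mathcal I-o(\theta),
\]
where
\[
\mathcal I=\kappa\int|\nabla f|^2+\nu\int\bigl[1-\tilde\rho+\tilde\rho(h+\log\tilde\rho)\bigr].
\]
For the choices below, $\mu(t)$ is continuous and of order $R^{-2}$. It remains to show that $\mathcal I\le\Theta(t)+(O(\e)+o(1))\theta$. Put $r=r_*R$.

\subsection{The case $\alpha>d+2$}
Let $f$ be the principal Dirichlet eigenfunction of $-\Delta$ in $B(r)$ with $\int f^2=t$. Take $h=\hat v*f^2$ and $\tilde\rho=1_{B(r)^c}$. Off $B(r)$ we have $h\le C\int\hat v(x)|x|^2\d x<\infty$. By \eqref{tail} with $s_1=1$,
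\[
\mathcal I=a_1R^d+\nu\int_{B(r)^c}h\le\Theta(t)+o(\theta).
\]

\subsection{The case $\alpha=d+2$}
Take a radially nonincreasing minimizer $\phi$ of \eqref{Ok} with radius $r_*$. Put $\Phi=R\phi(\cdot/R)$, $u=v*\Phi^2$ and $\rho=e^{-u}$. Then $\kappa\int|\nabla\Phi|^2+\nu\int(1-\rho)=a_1R^d$. Let
\[
g_*=(KL)^{-1/2},\quad\rho_*=\kappa g_*^2/\nu,\quad\xi(x)=g_*(r-|x|),\quad\mathcal L=\{|\xi|\le J\}.
\]
By Proposition~\ref{flow}, $|\nabla\Phi|/g_*\to1_{\{\xi>0\}}$ and $\rho/\rho_*\to1_{\{\xi<0\}}$, boundedly for $0<|\xi|\le J$. Also $|\nabla\Phi|\le Cg_*$ and $\rho\le C\rho_*$ within distance $2L$ of $\partial B(r)$.

Choose $J$ large and a Lipschitz function $p$ with $p(\xi)=\xi_+$ for $|\xi|\ge J$ such that
\begin{equation}\label{profile}
\int_{-J}^J(p'^2+1-e^{-bp^2})\d\xi-2J\le-2\int_0^\infty\bigl(1-\sqrt{1-e^{-by^2}}\bigr)\d y+\e.
\end{equation}
To obtain $p$, solve $p'=(1-e^{-bp^2})^{1/2}$ backwards from $p(J)=J$. The solution is exponentially small at $-J+1$, and we join it linearly to $p(-J)=0$. Next choose a Lipschitz function $0\le w\le1$, with $1-w$ compactly supported, such that $\int\kappa|\nabla w|^2+\hat vw^2\le b+\e J^{-3}$.

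Put $f=\Phi+p(\xi)-\xi_+$. Let $\tilde\rho=\rho_*e^{-bp(\xi)^2}$ on $\mathcal L$ and $\tilde\rho=\rho$ elsewhere. As in Dyson's bound for the Bose gas~\cite{Dys}, we use the trial function $f(x)\min_{\omega_i\in\mathcal L}w(x-\omega_i)$. Its squared norm is at least $t-CR^{d-1}\sqrt L$. It gives \eqref{trial} with $h=\hat v*f^2$ off $\mathcal L$ and, writing $w_y=w(\cdot-y)$,
\[
h(y)=\int\kappa f^2|\nabla w_y|^2+2\kappa|f||\nabla f||\nabla w_y|+\hat v(\cdot-y)w_y^2f^2\qquad(y\in\mathcal L).
\]

Let $y\in\mathcal L$. On $B(y,L)$ we have $|\nabla f|\le Cg_*$, and $f(y)=p+o(1)$. Since $g_*^2\log L\to0$, this ball contributes at most $(b+\e J^{-3})p^2+o(1)$ to $h(y)$. Let $y'$ be the point with $\xi=-J$ on the ray through $y$. Then $|y-y'|\le C\sqrt L$, and $f^2\le\Phi^2+C1_{\mathcal L}$. So the complement of the ball contributes at most
\[
(1+CL^{-1/2})u(y')+CL^{-2}=\log(1/\rho_*)+o(1).
\]
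Thus $h+\log\tilde\rho\le\e J^{-3}p^2+o(1)$ on $\mathcal L$.

On $\{\rho>0\}\setminus\mathcal L$ we have $h+\log\tilde\rho\le C\hat v*1_{\mathcal L}$. Splitting at distance $L$ from $\mathcal L$ shows that $\int_{\mathcal L^c}\rho\,\hat v*1_{\mathcal L}=O(R^{d-1}/L)$. These bounds and $u^2e^{-u}\le C(1-e^{-u})$ also verify the integrability assumption. Integrating over the layer, we obtain
\[
\mathcal I\le a_1R^d+\kappa g_*\sigma_dr^{d-1}\Bigl(\int_{-J}^J(p'^2+1-e^{-bp^2})\d\xi-2J+O(\e)+o(1)\Bigr).
\]
By \eqref{profile} this is the required bound. Proposition~\ref{main} is proved. \qed

\section{Confinement of the path}\label{S8}
We prove Theorem~\ref{confinement}. As in~\cite{S91,Pov}, we first locate the hole and then rule out excursions from it. Call an event $\mathcal B$ \emph{negligible} if $\E[e^{-t\lambda_\omega};\mathcal B]/\E[Z_\omega(t)]$ decays faster than any power of $t$. By \eqref{Zup}, this implies $Q_t(\mathcal B)\to0$.

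For $\alpha>d+2$, in this section only, we set $T(y)=y$ and
\[
G(\phi)=\kappa\int|\nabla\phi|^2+\nu|\{\phi>0\}|.
\]
In all cases, by the Faber--Krahn inequality or by Proposition~\ref{var},
\begin{equation}\label{crude}
G(\phi)\ge a_1M(\phi)^{\frac d{d+2}}-R^{d-1}\qquad\text{if }M(\phi)\sim t.
\end{equation}

\begin{lemma}\label{near}
There are $\sigma>0$ and $s\le R^{1/(2\alpha)}$ such that, off a negligible event, $\lambda_\omega\le C_0R^{-2}$ and some $\phi\ge0$ satisfies
\[
M(\phi)=t(1+O(R^{-\sigma})),\qquad\int\phi\le CR^{d+1},\qquad G(\phi)\le a_1R^d+CR^{d-\sigma}.
\]
Moreover, for every ball $O$, the cubes of $\cE_s$ which miss $O$ have total volume at most $2|\{\phi>0\}\setminus O|+CR^{d-\sigma}$.
\end{lemma}

\begin{proof}
Let $\alpha>d+2$. Take $s=R^{1/(2\alpha)}$ and define $\mathcal A$ with this $s$. Put $\phi=(\psi-\sqrt R)_+$ and $\Xi=\nu(1-1/s)|\cE_s|$. On $\mathcal A$, \eqref{empty} gives $\int_{\cE_s^c}\psi^2\le CR^{d+1/2}$. Hence
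\[
|\{\phi>0\}\setminus\cE_s|\le CR^{d-1/2},\quad M(\phi)=t(1+O(R^{-1/2})),\quad\int\phi\le CR^{d+1},
\]
and
\[
t\lambda_\omega+\Xi\ge G(\phi)+\nu|\cE_s\setminus\{\phi>0\}|-CR^d/s.
\]
Take $\sigma<\min\{\alpha-d-2,1/(2\alpha)\}$. Theorem~\ref{annealed} and monotonicity in $\alpha$ give $\log\E[Z_\omega(t)]\ge-a_1R^d-o(R^{d-\sigma})$. Since $\E[e^\Xi]\le2$, the event $\{t\lambda_\omega+\Xi>a_1R^d+R^{d-\sigma}\}$ is negligible. Together with \eqref{crude} this proves the lemma for $\alpha>d+2$.

Let $\alpha=d+2$. We keep $s\asymp L^2$ and refine Step 3 in the proof of Proposition~\ref{coarse}. Call a cell \emph{low} for $\cc$ if it lies in a leaf which is not deep and has $z\le a$. There $W_1(z)\le1/2$, since $\e$ is small, and $n_\Box\ge\nu\rho_-|\Box|$. Requiring a low cell to be empty therefore improves the bound on $\E[\Psi_\cc]$ by the factor $e^{-\nu\rho_-|\Box|/2}$.

Let $\cE^\cc$ be the union of those cubes of $\cE_s$ in which at least a quarter of the cells are low. We sum over its possible values and use $\rho_-s^d\gg L$ to get
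\[
\E\bigl[\Psi_\cc\,e^{\nu\rho_-|\cE^\cc|/16}\bigr]\le2e^{-I_\cc}.
\]
Insert this extra factor in the definition of $\Xi$, so that now $\E[e^\Xi]\le2$. Let $D'$ be the union of the deep leaves. On $D'\setminus\Omega$ the integrand of $I_\cc$ exceeds $\Pi(u,W(f))$ by $\rho_--e^{-U}$, while $\varpi=o(\rho_-)$. So \eqref{word} and Step 4 give
\[
t\lambda_\omega+\Xi\ge\widetilde G(f)+c\rho_-\bigl(|\cE^\cc|+|D'\setminus\Omega|\bigr)-o(\theta).
\]
Off a negligible event the left hand side is at most $a_1R^d+R^{d-1}$. By \eqref{average}, \eqref{average2} and \eqref{crude}, it follows that $|\cE^\cc|+|D'\setminus\Omega|\le L^2R^{d-1}$. It also follows that the excess in \eqref{crude} for $\phi_\xi$ has mean at most $CR^{d-1}$.

The value $\xi=a$ has probability at least $c$. Hence $\phi=\phi_a$ has the three required properties with $\sigma=1/2$, and $\{\phi>0\}=\Omega$. Finally, a cube of $\cE_s$ outside $\cE^\cc$ has three quarters of its volume in $D'\cup\Omega$. This gives the last assertion.
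\end{proof}

\begin{lemma}\label{ball}
For $\phi$ as in Lemma~\ref{near}, there is a ball $O$ of radius at most $(r_*+o(1))R$ such that $|\{\phi>0\}\setminus O|\le R^{d-\sigma/5}$.
\end{lemma}

\begin{proof}
Let $z=R^{1-\sigma/2}$ and $\mathsf m(y)=|\{\phi>y\}|$. Passing from $\phi$ to $(\phi-z)_+$ changes $M$ by $O(tR^{-\sigma/2})$. It lowers $G$ by at least $L^{-2}(\mathsf m(0)-\mathsf m(z))$. By \eqref{crude},
\[
\mathsf m(0)-\mathsf m(z)\le CL^2R^{d-\sigma/2}.
\]
Let $r'$ be the radius of $\{\phi^*>z\}$. Poincar\'e's inequality gives $r'\ge cR$. We claim that $r'\le(r_*+o(1))R$. For $\alpha>d+2$ this follows from \eqref{DV}. For $\alpha=d+2$, the integrand $\Pi$ of $G(\phi^*)$ equals $1$ on $B(r')$, so $r'\le CR$. Also $v\sim v_1$ at distances beyond $\sqrt R$. Hence $F((\phi^*-z)_+)\le G(\phi^*)+o(R^d)$, and Lemma~\ref{compact} gives the claim.

We now select a nearly round level set, following Hansen and Nadirashvili~\cite{HN}. Let $P(y)$ and $P^*(y)$ be the perimeters of $\{\phi>y\}$ and $\{\phi^*>y\}$. By (A4), Lemma~\ref{rearr} and \eqref{crude},
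\[
\int_0^z\frac{P^2-P^{*2}}{|\mathsf m'|}\d y\le CR^{d-\sigma}.
\]
By the Cauchy--Schwarz inequality, some $y<z$ satisfies
\[
P(y)^2-P^*(y)^2\le CR^{d-\sigma}z^{-2}(\mathsf m(0)-\mathsf m(z))\le CL^2R^{2d-2-\sigma/2}.
\]
Since $P^*(y)\asymp R^{d-1}$, the lemma follows from (A5) applied to $\{\phi>y\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{confinement}]
Enlarge the radius of $O$ by $\sqrt d\,s$, so that $|\cE_s\setminus O|\le CR^{d-\sigma/5}$. For any set $A'$ and any $\varphi\in W^{1,2}(\R^d)$, splitting the Fourier transform at frequency $c|A'|^{-1/d}$ gives
\[
\int_{A'}\varphi^2\le\frac12\int\varphi^2+C|A'|^{2/d}\int|\nabla\varphi|^2.
\]
Together with \eqref{empty}, this shows that $\lambda_\omega(\Lambda\setminus\bar O)\ge8\kappa\varkappa^2$, where $\varkappa=R^{-1+\sigma'}$ for some $\sigma'>0$.

Let $H$ be the Dirichlet operator $-\kappa\Delta+V_\omega$ in $\Lambda$. Let $\varphi$ be a normalized eigenfunction with eigenvalue $\mu\le2C_0R^{-2}$, and put $\chi=e^{\varkappa\,{\rm dist}(\cdot,O)}-1$. Then
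\[
4\kappa\varkappa^2\|\chi\varphi\|_2^2\le\langle\chi\varphi,(H-\mu)\chi\varphi\rangle=\kappa\int|\nabla\chi|^2\varphi^2\le2\kappa\varkappa^2(\|\chi\varphi\|_2^2+1).
\]
So $\|\chi\varphi\|_2\le1$. There are at most $C|\Lambda|$ such eigenvalues, and all others exceed $\lambda_\omega+C_0R^{-2}$. Let $O'$ be the $\delta R/3$-neighborhood of $O$. The spectral theorem gives
\begin{equation}\label{far}
\|1_{\Lambda\setminus O'}e^{-t'H}\|_{L^2\to L^2}\le t^Ce^{-cR^{\sigma'}}e^{-t'\lambda_\omega}\qquad(t'\ge t/3).
\end{equation}

Consider a path which stays in $\Lambda$ and leaves the $2\delta R/3$-neighborhood of $O$. Either it lies outside $O'$ at an integer time $j\in[1,t]$, or it moves by $\delta R/3$ within a unit of time. In the first case, one of $j-1$ and $t-j$ is at least $t/3$, and we apply \eqref{far} to that part of the path. The second case costs $e^{-cR^2}$, while the rest of the path has weight at most $t^Ce^{-t\lambda_\omega}$. These paths therefore contribute at most $t^Ce^{-cR^{\sigma'}}e^{-t\lambda_\omega}$ to $Z_\omega(t)$. By \eqref{Zlow} with the domain $\Lambda$, the mean of this contribution is $o(\E[Z_\omega(t)])$. Paths which leave $\Lambda$ contribute at most $e^{-ct}$.
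\end{proof}

\section{Appendix}
The following standard facts were used above.

\smallskip\noindent(A1) If $0\le\tilde\rho\le1$ and $\int(1-\tilde\rho)<\infty$, the Poisson law with intensity $\nu\tilde\rho$ has density $e^{\nu\int(1-\tilde\rho)}\prod_i\tilde\rho(\omega_i)$ with respect to $\P$. Under this law $\langle\omega,h\rangle$ has mean $\nu\int\tilde\rho h$ and variance $\nu\int\tilde\rho h^2$.

\smallskip\noindent(A2) For $0<\delta<1$, the unit ball of $C^j([0,1]^d)$ has a $\delta$-net in the supremum norm with at most $\exp\{C_j\delta^{-d/j}\}$ elements~\cite{KT}.

\smallskip\noindent(A3) A prefix-free binary code satisfies Kraft's inequality $\sum_\cc2^{-|\cc|}\le1$.

\smallskip\noindent(A4) For nonnegative functions, $\int f_1f_2\le\int f_1^*f_2^*$ and $\int f_1(f_2*f_3)\le\int f_1^*(f_2^**f_3^*)$; see~\cite{LL}. In the notation of Lemma~\ref{ball}, the coarea proof of the P\'olya--Szeg\H o inequality gives
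\[
\int|\nabla\phi|^2-\int|\nabla\phi^*|^2\ge\int_0^\infty\frac{P^2-P^{*2}}{|\mathsf m'|}\d y\ge0.
\]

\smallskip\noindent(A5) Let $A'$ have finite volume and perimeter $P$, and let $P^*$ be the perimeter of a ball of the same volume. Then some ball $O$ of this volume satisfies $|A'\triangle O|\le C|A'|(P/P^*-1)^{1/2}$; see~\cite{FMP}.

\begin{thebibliography}{99}
\bibitem{AC} H.~W. Alt and L.~A. Caffarelli, Existence and regularity for a minimum problem with free boundary, \emph{J. Reine Angew. Math.} 325 (1981).
\bibitem{Bol} E. Bolthausen, Localization of a two-dimensional random walk with an attractive path interaction, \emph{Ann. Probab.} 22 (1994).
\bibitem{CD} S. Chatterjee and A. Dembo, Nonlinear large deviations, \emph{Adv. Math.} 299 (2016).
\bibitem{DFSX} J. Ding, R. Fukushima, R. Sun and C. Xu, Geometry of the random walk range conditioned on survival among Bernoulli obstacles, \emph{Probab. Theory Related Fields} 177 (2020); arXiv:1806.08319.
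\bibitem{DV} M.~D. Donsker and S.~R.~S. Varadhan, Asymptotics for the Wiener sausage, \emph{Comm. Pure Appl. Math.} 28 (1975).
\bibitem{Dys} F.~J. Dyson, Ground-state energy of a hard-sphere gas, \emph{Phys. Rev.} 106 (1957).
\bibitem{F09} R. Fukushima, From the Lifshitz tail to the quenched survival asymptotics in the trapping problem, \emph{Electron. Commun. Probab.} 14 (2009); arXiv:0905.4436.
\bibitem{F11} R. Fukushima, Second order asymptotics for Brownian motion in a heavy tailed Poissonian potential, \emph{Markov Process. Related Fields} 17 (2011); arXiv:1010.3875.
\bibitem{F13} R. Fukushima, Annealed Brownian motion in a heavy tailed Poissonian potential, \emph{Ann. Probab.} 41 (2013); arXiv:1107.2315.
\bibitem{FMP} N. Fusco, F. Maggi and A. Pratelli, The sharp quantitative isoperimetric inequality, \emph{Ann. of Math.} 168 (2008).
\bibitem{GK} J. G\"artner and W. K\"onig, Moment asymptotics for the continuous parabolic Anderson model, \emph{Ann. Appl. Probab.} 10 (2000).
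\bibitem{HN} W. Hansen and N. Nadirashvili, Isoperimetric inequalities in potential theory, \emph{Potential Anal.} 3 (1994).
\bibitem{KT} A.~N. Kolmogorov and V.~M. Tikhomirov, $\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces, \emph{Uspekhi Mat. Nauk} 14 (1959).
\bibitem{LL} E.~H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.
\bibitem{Lub} T.~C. Lubensky, Fluctuations in random walks with random traps, \emph{Phys. Rev. A} 30 (1984).
\bibitem{Nak} S. Nakao, On the spectral distribution of the Schr\"odinger operator with random potential, \emph{Japan. J. Math.} 3 (1977).
\bibitem{Oku} H. \^Okura, An asymptotic property of a certain Brownian motion expectation for large time, \emph{Proc. Japan Acad. Ser. A} 57 (1981).
\bibitem{Pas} L.~A. Pastur, The behavior of certain Wiener integrals as $t\to\infty$ and the density of states of Schr\"odinger equations with random potential, \emph{Teoret. Mat. Fiz.} 32 (1977).
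\bibitem{Pov} T. Povel, Confinement of Brownian motion among Poissonian obstacles in $\R^d$, $d\ge3$, \emph{Probab. Theory Related Fields} 114 (1999).
\bibitem{S91} A.-S. Sznitman, On the confinement property of two-dimensional Brownian motion among Poissonian obstacles, \emph{Comm. Pure Appl. Math.} 44 (1991).
\bibitem{S93} A.-S. Sznitman, Brownian asymptotics in a Poissonian environment, \emph{Probab. Theory Related Fields} 95 (1993).
\bibitem{S98} A.-S. Sznitman, \emph{Brownian Motion, Obstacles and Random Media}, Springer, 1998.
\end{thebibliography}
\end{document}
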